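\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\SO}{\mathrm{SO}}

\title{A short proof of the positivity test for skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real skew-symmetric $n\times n$ matrix is called totally positive when it represents a point of Lusztig's positive part of the orthogonal Grassmannian $\OGr(n,2n)$. Boretsky, Calvo Cortes and El Maazouz characterized these matrices by the signs of $\binom n2$ explicit minors, and showed that fewer inequalities do not suffice. We reprove their theorem by induction on $n$, using elementary linear algebra. The inductive step is a congruence by one bidiagonal matrix, followed for even $n$ by a change in one pair of entries. Its effect on the minors is read off from triangular determinants, and Cramer's rule reverses it.
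\end{abstract}

\maketitle

\section{Introduction}

For an integer $n\ge1$, write $\SS_n$ for the space of real skew-symmetric $n\times n$ matrices, and put $N=\binom n2$ and $[n]=\{1,\dots,n\}$. The quadratic form $\sum_i x_ix_{n+i}$ on $\RR^{2n}$ vanishes on the row span of $[\Id_n|A]$ for every $A\in\SS_n$. This makes $\SS_n$ an affine chart of the orthogonal Grassmannian $\OGr(n,2n)$. As a partial flag variety of $\SO(2n)$, the latter has a positive part $\OGr^{>0}(n,2n)$, defined by Lusztig \cite{Lusztig1,Lusztig2}. This note concerns the corresponding set of matrices, introduced by Boretsky, Calvo Cortes and El Maazouz \cite{BCE}.

\begin{definition}
Let $\SS_n^{>0}$ be the set of $A\in\SS_n$ for which $[\Id_n|A]$ represents a point of $\OGr^{>0}(n,2n)$. Its elements are called \emph{totally positive}. Definition~\ref{def:positive} describes them explicitly.
\end{definition}

Lusztig's positive parts are given by parametrizations, and one would like to describe them by inequalities. Criteria in terms of generalized minors, valid in wide generality, are due to Berenstein and Zelevinsky \cite{BZ}, Marsh and Rietsch \cite[Section 12]{MR}, and Chevalier \cite{Chevalier}. The criterion of \cite{BCE} uses ordinary minors of $A$. Williams and Yan \cite[Section 7]{WY} have since built on it to identify $\SS_n^{>0}$ with a signed cell of a cluster variety.

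\begin{definition}
Write $\Delta_I^J(A)$ for the minor of an $n\times n$ matrix $A$ with row set $I$ and column set $J$, and set
\begin{equation}\label{eq:minors}
M_{j,k}(A)=(-1)^{jk}\,\Delta^{[n-j]}_{[n-k-1]\,\cup\,\{n-k+j,\dots,n\}}(A).
\end{equation}
The matrices that \emph{pass the test} form the set
\[
\TT_n=\{A\in\SS_n:\ M_{j,k}(A)>0\ \text{ whenever } 1\le j\le k\le n-1\}.
\]
\end{definition}

\begin{example}[$n=3$]
Here $M_{1,1}=-a_{12}a_{13}$, $M_{1,2}=a_{12}a_{23}$ and $M_{2,2}=-a_{13}$. So $\TT_3$ is given by $a_{12}>0$, $a_{13}<0$ and $a_{23}>0$.
\end{example}

Our purpose is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.4]{BCE}}]\label{thm:main}
For every $n\ge1$ we have $\SS_n^{>0}=\TT_n$. Moreover, the $N$ inequalities defining $\TT_n$ are as few as possible: $\SS_n^{>0}$ is not the solution set of any system of fewer than $N$ polynomial inequalities on $\SS_n$.
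\end{theorem}

The proof in \cite{BCE} applies the Lindstr\"om--Gessel--Viennot lemma to a non-planar network with signed weights. It shows that each $M_{j,k}$ comes from a unique family of paths, inverts the resulting monomials with the help of Pfaffian identities, counts signs along the paths, and concludes by Zariski density.

We replace these steps by the study of one map $\Phi\colon\SS_{n-1}\times\RR^{n-1}\to\SS_n$, which is essentially a bidiagonal congruence. The equality $\SS_n^{>0}=\TT_n$ follows by induction from three facts.
\begin{enumerate}
\item The parametrization of $\SS_n^{>0}$ is obtained by iterating $\Phi$ (Proposition~\ref{prop:recursion}).
\item $\Phi(B,u)$ passes the test exactly when $B$ does and $u$ is positive (Proposition~\ref{prop:signs}).
\item Every matrix that passes the test is a value of $\Phi$ (Proposition~\ref{prop:elimination}).
\end{enumerate}
No lemma of \cite{BCE} and no general positivity criterion is used. Besides the basic rules for determinants, we need only that a real skew-symmetric matrix has even rank and nonnegative determinant.

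\subsection{Outline}
Section~\ref{sec:prelim} states the definition of total positivity in coordinates and derives the recursion. Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:main}, including minimality. Two questions are raised in Section~\ref{sec:future}.

\subsection{Acknowledgment}
The theorem, the minors $M_{j,k}$ and the reduced word used below come from \cite{BCE}, as does the idea of deducing minimality from the case of an orthant. The lower bound for an orthant is classical in real algebraic geometry (see \cite[Section 6.5]{BCR} for this circle of ideas), and we include a proof. Splitting off bidiagonal factors is the traditional approach to ordinary totally positive matrices, through Whitney's reduction \cite{Whitney} and Neville elimination \cite{GP}. Our argument is a skew-symmetric analogue of it. The rearrangement in Proposition~\ref{prop:recursion} amounts to reading a shifted staircase by columns instead of rows, a standard device for such words; compare \cite{LW}.

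\section{Preliminaries}\label{sec:prelim}

\subsection{The parametrization}
Let $E_{a,b}$ be the $n\times n$ matrix units. For $n\ge 2$, put $\Omega=E_{n-1,n}-E_{n,n-1}$. With the pinning of \cite{BCE}, the simple root subgroups of $\SO(2n)$ are
\[
x_i(s)=\begin{bmatrix}\Id_n+sE_{i,i+1}&0\\0&\Id_n-sE_{i+1,i}\end{bmatrix}\quad(i<n),
\qquad
x_n(s)=\begin{bmatrix}\Id_n&s\,\Omega\\0&\Id_n\end{bmatrix}.
\]
They act on row spans by right multiplication. Row reducing $[\Id_n|A]\,x_i(s)$ shows that they preserve the chart $\SS_n$, on which they act by
\begin{equation}\label{eq:action}
\begin{aligned}
A\cdot x_i(s)&=(\Id_n-sE_{i,i+1})\,A\,(\Id_n-sE_{i,i+1})^T\qquad(i<n),\\
A\cdot x_n(s)&=A+s\,\Omega .
\end{aligned}
\end{equation}
For $1\le p\le n-1$, let $R_p$ be the following word with $n-p$ letters:
\[
R_p=(\epsilon_p,\ n-2,\ n-3,\ \dots,\ p),\qquad
\epsilon_p=\begin{cases}n&\text{if $p$ is odd},\\ n-1&\text{if $p$ is even}.\end{cases}
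\]
In particular $R_{n-1}=(\epsilon_{n-1})$. Let $(i_1,\dots,i_N)$ be the concatenation $R_1R_2\cdots R_{n-1}$. For $t\in\RR^N$, define
\[
A_n(t)=0\cdot x_{i_1}(t_1)\cdots x_{i_N}(t_N)\in\SS_n .
\]
Thus $[\Id_n|A_n(t)]$ is the row reduction of the top $n$ rows of $x_{i_1}(t_1)\cdots x_{i_N}(t_N)$. For $n=1$ the word is empty and $A_1=0$.

\begin{definition}[{\cite[Definition 2.2]{BCE}}]\label{def:positive}
We set $\SS_n^{>0}=\{A_n(t):t\in\RR_{>0}^N\}$.
\end{definition}

This is Lusztig's definition written out for one reduced word. Indeed, $(i_1,\dots,i_N)$ is the word $\underline w_0^{[n-1]}$ of \cite{BCE}. It extends on the left, by letters $i<n$, to a reduced word for the longest element of the Weyl group, and the extra factors $x_i(s)$ fix the matrix $0$.

\subsection{A recursion}
For $n\ge 2$ and $c\in\RR^{n-1}$, consider the $n\times(n-1)$ bidiagonal matrix
\[
H(c)=\begin{bmatrix}-c_1&&&\\ 1&-c_2&&\\ &\ddots&\ddots&\\ &&1&-c_{n-1}\\ &&&1\end{bmatrix}.
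\]

\begin{definition}
For $B\in\SS_{n-1}$ and $u\in\RR^{n-1}$, define $\Phi(B,u)\in\SS_n$ by
\[
\Phi(B,u)=\begin{cases}
H(u)\,B\,H(u)^T&\text{if $n$ is odd},\\[2pt]
H(c)\,B\,H(c)^T+u_{n-1}\Omega,\quad\text{where } c=(u_1,\dots,u_{n-2},0),&\text{if $n$ is even}.
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:recursion}
Let $n\ge2$ and $t\in\RR^N$. Let $u_p$ be the coordinate of $t$ attached to the last letter of $R_p$, and let $t'$ list the other coordinates in order. Then $A_n(t)=\Phi(A_{n-1}(t'),u)$.
\end{proposition}

\begin{proof}
The last letters of $R_1,\dots,R_{n-1}$ are $1,2,\dots,n-2,\epsilon_{n-1}$. Move the corresponding factors to the right end of the product, keeping their order. The last letter of $R_p$ has to pass only the non-final letters $i$ of later blocks. For these we have $p\le n-3$ and $i\ge p+2$, so $x_p$ and $x_i$ act on disjoint sets of coordinates and commute. Hence the product is unchanged.

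The non-final letters spell the word for $n-1$ with every letter raised by one. By \eqref{eq:action}, their factors therefore send $0$ to the block diagonal matrix $0\oplus B$, where $B=A_{n-1}(t')$.

Next, for $m\le n-1$, the product $x_1(u_1)\cdots x_m(u_m)$ acts by $A\mapsto gAg^T$, where
\[
g=(\Id_n-u_mE_{m,m+1})\cdots(\Id_n-u_1E_{1,2})=\Id_n-\sum_{i=1}^m u_iE_{i,i+1}.
\]
Deleting the first column of $g$ leaves $H=H(u_1,\dots,u_m,0,\dots,0)$, so $g(0\oplus B)g^T=HBH^T$. If $n$ is odd, then $\epsilon_{n-1}=n-1$ and we take $m=n-1$. If $n$ is even, then $\epsilon_{n-1}=n$. In that case we take $m=n-2$, and the last factor $x_n(u_{n-1})$ adds $u_{n-1}\Omega$.
\end{proof}

\begin{example}[$n=4$]\label{ex:four}
The word is $(4,2,1)(3,2)(4)$, so $u=(t_3,t_5,t_6)$ and $t'=(t_1,t_2,t_4)$. We get $A_4(t)=HBH^T+t_6\Omega$ with
\[
H=\begin{bmatrix}-t_3&0&0\\1&-t_5&0\\0&1&0\\0&0&1\end{bmatrix},\qquad
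B=A_3(t')=\begin{bmatrix}0&t_1t_2t_4&-t_1t_2\\-t_1t_2t_4&0&t_1\\t_1t_2&-t_1&0\end{bmatrix}.
\]
\end{example}

\section{Positivity criterion}\label{sec:criterion}

Throughout this section $n\ge2$, except in the base case of the final induction.

\subsection{Minors under the recursion}
Formula \eqref{eq:minors} makes sense whenever $j\ge0$ and $j-1\le k\le n-1$, and we use it in this wider range. Note that $M_{0,k}(A)=\det A$ for every such $k$.

\begin{lemma}\label{lem:congruence}
Let $B\in\SS_{n-1}$, $c\in\RR^{n-1}$ and $H=H(c)$. For $1\le j\le n-1$ and $j-1\le k\le n-1$,
\[
M_{j,k}(HBH^T)=(c_1\cdots c_{n-k-1})\,(c_1\cdots c_{n-j})\,M_{j-1,k-1}(B).
\]
\end{lemma}

\begin{proof}
The two minors have the same column set $J=[n-j]$. Their row sets are, respectively,
\[
I=[n-k-1]\cup\{n-k+j,\dots,n\},\qquad I'=[n-k-1]\cup\{n-k+j-1,\dots,n-1\}.
\]
Row $i$ of $H$ is supported in columns $i-1$ and $i$. So the rows in $I$ are supported in the columns $I'$, and the rows in $J$ are supported in the columns $J$. Therefore
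\[
\Delta_I^J(HBH^T)=\Delta_I^{I'}(H)\ \Delta_{I'}^J(B)\ \Delta_J^J(H).
\]
The $I\times I'$ submatrix of $H$ is block diagonal. Its first block is triangular with diagonal $-c_1,\dots,-c_{n-k-1}$, and its second block is unitriangular. The $J\times J$ submatrix is triangular with diagonal $-c_1,\dots,-c_{n-j}$. The minus signs contribute $(-1)^{j+k+1}$, and $(-1)^{jk}(-1)^{j+k+1}=(-1)^{(j-1)(k-1)}$.
\end{proof}

For a square matrix $B$, let $\overline B$ be obtained by deleting its last row and last column. For $B\in\SS_m$ put
\[
d(B)=\det B\quad\text{if $m$ is even},\qquad d(B)=\det\overline B\quad\text{if $m$ is odd}.
\]
Empty products and empty determinants are equal to $1$.

\begin{lemma}\label{lem:formulas}
Let $A=\Phi(B,u)$ and $U_i=u_1\cdots u_i$. Then
\begin{align}
M_{j,k}(A)&=U_{n-k-1}\,U_{n-j}\,M_{j-1,k-1}(B)&&\text{for } 2\le j\le k\le n-1,\label{eq:old}\\
M_{1,k}(A)&=U_{n-k-1}\,U_{n-1}\,d(B)&&\text{for } 1\le k\le n-1.\label{eq:new}
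\end{align}
\end{lemma}

\begin{proof}
For odd $n$ both formulas are instances of Lemma~\ref{lem:congruence}. For $n=2$ they only say that $M_{1,1}(u_1\Omega)=u_1$. So let $n\ge4$ be even, and write $A=C+u_{n-1}\Omega$, where $C=H(c)BH(c)^T$ and $c=(u_1,\dots,u_{n-2},0)$. The first $n-2$ columns of $A$ and $C$ agree, so Lemma~\ref{lem:congruence} gives \eqref{eq:old}.

The submatrices of $A$ and $C$ that define $M_{1,k}$ differ only in their bottom right entry, by $-u_{n-1}$. The cofactor of that entry is $(-1)^{k-1}M_{1,k-1}(\overline C)$. Hence
\[
M_{1,k}(A)=M_{1,k}(C)+u_{n-1}M_{1,k-1}(\overline C).
\]
Since $c_{n-1}=0$, Lemma~\ref{lem:congruence} gives $M_{1,k}(C)=0$. For the same reason, the first $n-1$ rows of $H(c)$ are $[K\,|\,0]$ with $K=H(u_1,\dots,u_{n-2})$, so $\overline C=K\overline BK^T$. Lemma~\ref{lem:congruence} in size $n-1$ now gives $M_{1,k-1}(\overline C)=U_{n-k-1}U_{n-2}\det\overline B$, and \eqref{eq:new} follows.
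\end{proof}

\begin{example}[$n=4$]
In Example~\ref{ex:four} we have $d(B)=(t_1t_2t_4)^2$ and $M_{1,2}(B)=t_1^2t_2t_4$. So \eqref{eq:new} gives $M_{1,2}(A)=t_3\cdot t_3t_5t_6\cdot(t_1t_2t_4)^2$, and \eqref{eq:old} gives $M_{2,3}(A)=t_3t_5\cdot t_1^2t_2t_4$. Both agree with \cite[Example 2.3]{BCE}.
\end{example}

\subsection{Signs}

\begin{lemma}\label{lem:d}
We have $d(B)\ge0$ for all $B\in\SS_m$, and $d(B)>0$ for all $B\in\TT_m$.
\end{lemma}

\begin{proof}
The first claim holds because $d(B)$ is the determinant of a real skew-symmetric matrix. The second is trivial for $m=1$, so let $m\ge2$ and $B\in\TT_m$. As $M_{1,1}(B)\ne0$, the first $m-1$ columns of $B$ are independent. If $m$ is even, then $B$ is invertible, because its rank is even. If $m$ is odd, then $B$ has rank $m-1$, and its last column is a combination of the others. By skew-symmetry its last row is also a combination of the others. Deleting that row keeps the first $m-1$ columns independent, so $\overline B$ is invertible.
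\end{proof}

\begin{proposition}\label{prop:signs}
For $B\in\SS_{n-1}$ and $u\in\RR^{n-1}$, we have $\Phi(B,u)\in\TT_n$ if and only if $B\in\TT_{n-1}$ and $u\in\RR_{>0}^{n-1}$.
\end{proposition}

\begin{proof}
If $B\in\TT_{n-1}$ and $u$ is positive, then all factors in \eqref{eq:old} and \eqref{eq:new} are positive, by Lemma~\ref{lem:d}.

Conversely, suppose that $\Phi(B,u)\in\TT_n$. Taking $k=n-1$ in \eqref{eq:new} gives $U_{n-1}d(B)>0$, so $U_{n-1}>0$ because $d(B)\ge0$. The other values of $k$ give $U_1,\dots,U_{n-2}>0$. Thus every $u_i$ is positive, and then \eqref{eq:old} shows that $B\in\TT_{n-1}$.
\end{proof}

\subsection{Reversing the recursion}

\begin{proposition}\label{prop:elimination}
Every $A\in\TT_n$ equals $\Phi(B,u)$ for some $B\in\SS_{n-1}$ and $u\in\RR^{n-1}$.
\end{proposition}

\begin{proof}
Let $v^T$ be the last row of the adjugate of $A$, and let $e_n$ be the last standard basis vector. Then
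\[
v_i=(-1)^{n-i}\Delta^{[n-1]}_{[n]\setminus\{i\}}(A)=M_{1,n-i}(A)
\qquad\text{and}\qquad v^TA=\det(A)\,e_n^T .
\]
By hypothesis $v_1,\dots,v_{n-1}>0$, so we may put $c_i=v_{i+1}/v_i$ for $i\in[n-1]$. The matrix $H=H(c)$ has rank $n-1$ and satisfies $v^TH=0$. Its columns are therefore a basis of $v^\perp$.

If $n$ is odd, then $\det A=0$, and we set $C=A$ and $u=c$. If $n$ is even, then $v_n=\det\overline A=0$, so $c_{n-1}=0$ and $v^T\Omega=v_{n-1}e_n^T$. In this case we set
\[
\tau=\det(A)/v_{n-1},\qquad C=A-\tau\,\Omega,\qquad u=(c_1,\dots,c_{n-2},\tau).
\]
In both cases $C$ is skew-symmetric and $v^TC=0$, so the columns of $C$ lie in the image of $H$. Let $L$ be a left inverse of $H$. Then $C=HLC$, and transposing gives $C=CL^TH^T$. Hence $C=HBH^T$ with $B=LCL^T\in\SS_{n-1}$, which says that $A=\Phi(B,u)$.
\end{proof}

The next lemma is needed only for minimality.

\begin{lemma}\label{lem:orthant}
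The orthant $\RR_{>0}^N$ is not the solution set of $r<N$ polynomial inequalities on $\RR^N$, strict or weak.
\end{lemma}

\begin{proof}
Suppose it is given by $p_i>0$ or $p_i\ge0$ for $i\in[r]$. We may discard any $p_i$ that is identically zero. Fix an integer $D$ larger than all the degrees. For $\sigma\in\{0,1\}^N$ and $z>0$, let $t(\sigma,z)$ be the point with coordinates $t_l=(-1)^{\sigma_l}z^{D^l}$. Distinct monomials of $p_i$ give distinct powers of $z$. Let $\gamma_it^{\alpha_i}$ be the term that gives the highest power. For large $z$, the value $p_i(t(\sigma,z))$ is nonzero and has the sign of $(-1)^{\alpha_i\cdot\sigma}\gamma_i$. Taking $\sigma=0$ shows that $\gamma_i>0$. Since $r<N$, the linear system $\alpha_i\cdot\sigma\equiv0\pmod2$ has a solution $\sigma\ne0$. For this $\sigma$ and large $z$, the point $t(\sigma,z)$ satisfies all the inequalities but has a negative coordinate, a contradiction.
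\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that
\begin{enumerate}
\item[(a)] for $t\in\RR^N$, we have $A_n(t)\in\TT_n$ if and only if $t\in\RR_{>0}^N$;
\item[(b)] every element of $\TT_n$ is of the form $A_n(t)$.
\end{enumerate}
Both are trivial for $n=1$. Let $n\ge2$. By Propositions~\ref{prop:recursion} and~\ref{prop:signs}, $A_n(t)\in\TT_n$ exactly when $A_{n-1}(t')\in\TT_{n-1}$ and $u$ is positive. So (a) follows from the case $n-1$. For (b), write $A\in\TT_n$ as $\Phi(B,u)$ by Proposition~\ref{prop:elimination}. Then $B\in\TT_{n-1}$ by Proposition~\ref{prop:signs}, so $B=A_{n-1}(t')$ for some $t'$ by induction. Proposition~\ref{prop:recursion} gives $A=A_n(t)$, where $t$ is assembled from $t'$ and $u$. Together, (a) and (b) prove that $\SS_n^{>0}=\TT_n$.

Now suppose that $\SS_n^{>0}$ is defined by $r$ polynomial inequalities. Substitute $A=A_n(t)$, whose entries are polynomials in $t$. By (a), the resulting $r$ inequalities define $\RR_{>0}^N$. Hence $r\ge N$ by Lemma~\ref{lem:orthant}.
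\end{proof}

\begin{remark}
The lower bound also covers tests by regular or rational functions, because $P/Q$ is defined and positive exactly where $PQ>0$.
\end{remark}

\section{Future directions}\label{sec:future}

\subsection{The boundary}
The proof of Proposition~\ref{prop:elimination} divides by the minors $M_{1,k}$, which can vanish on the closure of $\SS_n^{>0}$. Neville elimination handles zero pivots for ordinary totally nonnegative matrices \cite{GP}. Does a similar modification work here? It could give an alternative to the nonnegativity test of \cite{BCE}, which deforms the matrix into the positive part.

\subsection{Symmetric matrices}
The proof of Lemma~\ref{lem:congruence} does not use skew-symmetry. It is natural to ask whether the same induction gives an equally short treatment of symmetric matrices, viewed as a chart of the Lagrangian Grassmannian.

\end{document}
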